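\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\cZ{{\mathcal Z}}
\def\cC{{\mathcal C}}
\def\cJ{{\mathcal J}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rad}{rad}

\title{Few forms cannot be recovered from their Hessian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We measure the set of forms of degree $d$ on $\PP^r$ that are not determined, up to a scalar, by their Hessian. For all $r\ge2$ and $d\ge3$ its dimension is at least $\binom{d+r-1}{r-1}$ and less than four times this number. For ternary forms it lies between $d+1$ and $4d+1$. For smooth hypersurfaces and $r\ge3$ we show that the lower bound, which comes from forms of Sebastiani--Thom type, is asymptotically exact.
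\end{abstract}

\maketitle

\section{Introduction}

Let $S_d$ be the space of complex forms of degree $d\ge3$ in $x_0,\ldots,x_r$, with $r\ge2$. The Hessian map
$$h_{d,r}\colon\PP(S_d)\dashrightarrow\PP(S_{(r+1)(d-2)})$$
takes $f$ to the determinant $\Hess(f)$ of its matrix of second derivatives. Ciliberto and Ottaviani proved in \cite{CO} that it is generically finite, and conjectured that it is birational onto its image unless $(d,r)=(3,2)$. They settled the case of cubic surfaces in \cite{CO}, and that of ternary forms of degree $d\ge4$, $d\neq5$, in \cite{CO2}.

Birationality says that the forms which cannot be recovered from their Hessian lie in some proper subvariety. Here we ask how small this set really is. Let $N_{d,r}\subset\PP(S_d)$ be the constructible set of the $[f]$ such that either $\Hess(f)=0$, or $h_{d,r}([f])=h_{d,r}([g])$ for some $[g]\ne[f]$. Put
$$B(j)=\binom{j+r-1}{r-1},$$
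the dimension of the space of forms of degree $j$ in $r$ variables.

\begin{thm}\label{thm:all}
For every $r\ge2$ and $d\ge3$ one has
$$B(d)\le\dim N_{d,r}\le 2B(d)+2B(d-1)-1.$$
In particular $d+1\le\dim N_{d,2}\le4d+1$.
\end{thm}

Thus, among the plane curves of degree $d$, which depend on $d(d+3)/2$ parameters, the exceptions depend on a number of parameters linear in $d$, and this order of growth is optimal. For $d\ge6$ this sharpens the theorem of \cite{CO2}, and the proof needs no Diophantine input. It also applies to special curves: the general member of \emph{any} irreducible family of dimension at least $4d+2$ shares its Hessian with no other curve. The general irreducible nodal curve of geometric genus at least $d+3$ is an example. For arbitrary $r$, the birationality of $h_{d,r}$ for $d\ge3r$ is a by-product.

Our second result gives the exact leading term for smooth hypersurfaces. Call a form \emph{smooth} if its zero scheme is. Let $N^{\rm sm}_{d,r}$ be the set of smooth $[f]$ such that $h_{d,r}([f])=h_{d,r}([g])$ for some smooth $[g]\ne[f]$.

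\begin{thm}\label{thm:smooth}
Fix $r\ge3$. As $d\to\infty$,
$$\dim N^{\rm sm}_{d,r}=\binom{d+r-1}{r-1}+O(d^{r-2}).$$
\end{thm}

The lower bounds are immediate. If $k(x_1,\ldots,x_r)$ is smooth, the forms $cx_0^d+k$, $c\ne0$, are smooth and have proportional Hessians. Hence
\begin{equation}\label{eq:lower}
\dim N_{d,r}\ge\dim N^{\rm sm}_{d,r}\ge B(d).
\end{equation}
We expect the formula of Theorem \ref{thm:smooth} to hold for $N_{d,r}$ itself and for all $r\ge2$. We do not prove this: for singular forms, and for $r=2$, the factor of less than four in Theorem \ref{thm:all} remains. The upper bound of that theorem is trivial for $d\le 2r$, and it says nothing about plane quintics.

The method is to compare two forms $f,g$ with the same Hessian along a general linear subspace. The Hessians of their restrictions have essentially no common factor, and their degrees are large compared with $d$. On a hyperplane, this prevents the pair $(f,g)$ from moving once its first order jet is fixed. Along a subspace of codimension two, a rescaling turns $\Hess(f)=\Hess(g)$ into an equation in two variables, whose polynomial solutions we can count.

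The paper is organized as follows. Section \ref{sec:sections} deals with the Hessians of linear sections, and Section \ref{sec:all} contains the proof of Theorem \ref{thm:all}. In Section \ref{sec:codim2} we study a smooth form along a general subspace of codimension two. In Section \ref{sec:limit} we analyze the limit equation and prove Theorem \ref{thm:smooth}.

For other approaches to the conjecture see \cite{DS} for plane quartics and cubic surfaces, \cite{Beo} for plane curves, and \cite{Bri} for cubic threefolds of Waring rank six. Forms of Sebastiani--Thom type are also the basic exceptions when one recovers a form from its Jacobian ideal, see \cite{Wa}. Weighted leading forms were used by de Bondt \cite{dB}, extending work of Dillen \cite{Di}, to study polynomials with constant Hessian, and Section \ref{sec:limit} borrows this idea.

\section{The Hessians of the linear sections}\label{sec:sections}

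Set $V=\CC^{r+1}$, $\PP^r=\PP(V)$ and $e=d-2$. We use the same letter for a subvariety of $\PP^r$ and for the cone over it. The Hessian matrix of a function $f$ is $A_f$. Define
$$\cZ=\{(f,g)\in S_d\times S_d\ |\ \Hess(f)=\Hess(g)\ne0,\ f\text{ and }g\text{ not proportional}\}.$$
After rescaling $g$, every point of $N_{d,r}$ with nonzero Hessian comes from a pair in $\cZ$.

Let $f\in S_d$ and let $u$ be a local branch of $f^{1/d}$. Put
\begin{equation}\label{eq:bar}
\bar A_f=A_f-\frac{d-1}{d}\,\frac{\nabla f\,\nabla f^T}{f}=d\,u^{d-1}A_u .
\end{equation}
By Euler's formula $A_f(p)p=(d-1)\nabla f(p)$. So, if $f(p)\ne0$, then $\bar A_f(p)$ is a quadratic form on $V/\CC p$, namely the one induced by $A_f(p)$ on the orthogonal of $p$. For every subspace $L\ni p$ we get, in compatible bases,
\begin{equation}\label{eq:schur}
\det\big(A_f(p)|_L\big)=d(d-1)f(p)\det\big(\bar A_f(p)|_{L/\CC p}\big).
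\end{equation}

\begin{lemma}\label{lem:conf}
Let $f,g\in S_d$ have nonzero Hessians, and suppose that $\bar A_f(p)$ and $\bar A_g(p)$ are proportional for general $p$. Then locally $g^{1/d}=\rho f^{1/d}+\lambda$, with $\rho$ a constant and $\lambda$ a linear form. If moreover $\Hess(f)=\Hess(g)$, then $f$ and $g$ are proportional.
\end{lemma}

\begin{proof}
Write $u=f^{1/d}$, $w=g^{1/d}$ and $A_w=\rho A_u$, with $\rho$ a function. Taking the exterior derivative of $dw_i=\rho\,du_i$, where the indices denote derivatives, we find $d\rho\wedge du_i=0$ for all $i$. As $A_u$ has rank $r\ge2$, $\rho$ is constant, and $w-\rho u$ is linear. By \eqref{eq:bar} and \eqref{eq:schur}, $\Hess(g)/\Hess(f)=\rho^r(w/u)^{d+r(d-1)}$, which gives the last assertion.
\end{proof}

Let $k\in\{r-1,r-2\}$, $k\ge1$, and let $\mathbb F_k$ be the variety of pairs $(p,L)$, with $L\subset\PP^r$ a $k$-plane and $p\in L$. If $\Hess(f)\ne0$, the determinant \eqref{eq:schur} defines a divisor $T_k(f)$ on $\mathbb F_k$. Its fibre over $L$ is the divisor of $\Hess(f|_L)$. A component of $T_k(f)$ is \emph{vertical} if it is pulled back from $\PP^r$, and \emph{horizontal} otherwise.

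\begin{prop}\label{prop:hor}
Let $(f,g)\in\cZ$. If $r=2$, assume that $f$ is not a product of linear forms. Then the horizontal part of $T_k(f)$ is reduced and irreducible, and it is not a component of $T_k(g)$.
\end{prop}

\begin{proof}
The fibre of $T_k(f)$ over a general $p$ consists of the $k$-dimensional subspaces of $V/\CC p$ on which the nondegenerate form $\bar A_f(p)$ degenerates. Dually, it is a smooth quadric in $\PP^{r-1}$ if $k=r-1$, and the variety of its tangent lines if $k=r-2$. It is reduced and it determines $\bar A_f(p)$ up to a scalar. For $r\ge3$ it is also irreducible, and we conclude by Lemma \ref{lem:conf}.

For $r=2$ the horizontal part is a double cover of the plane, and it suffices to show that this cover is irreducible. Take a component of $f=0$ of degree at least $2$ and multiplicity $a$. In an affine chart, near a general point of it, write $u=z^\alpha$, with $z$ a local equation of the component and $\alpha=a/d<1$. With derivatives taken in the two affine coordinates,
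$$\det A_u=\alpha^2z^{2\alpha-3}\big((\alpha-1)\nabla z^T\adj(A_z)\nabla z+z\det A_z\big).$$
The last factor does not vanish, since the point is not a flex. By \eqref{eq:bar} the discriminant of $\bar A_f$ has odd order $2a-3$ along the component, so it is not a square.
\end{proof}

For a covector $\lambda$ we set
$$\sigma_f(\lambda)=\lambda^T\adj(A_f)\lambda .$$
If $\lambda$ is constant, the restriction of $\sigma_f(\lambda)$ to the hyperplane $\lambda=0$ is the Hessian of the restriction of $f$. So $\sigma_f$, as a form of bidegree $(re,2)$ in $(x,\lambda)$, defines $T_{r-1}(f)$ on $\mathbb F_{r-1}=\{\lambda(x)=0\}$. On this variety we factor
$$\sigma_f=c_f\,\sigma'_f,$$
where the form $c_f(x)$ defines the vertical part, and $\sigma'_f$, of bidegree $(\delta_f,2)$, defines the horizontal part. Then $\deg c_f=re-\delta_f$.

\section{The dimension of the exceptional set}\label{sec:all}

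We write $\rad f$ for the product of the distinct irreducible factors of $f$.

\begin{prop}\label{prop:jet}
Let $(f,g)$ be a general point of an irreducible component $Z$ of $\cZ$. Assume that $\delta_f\ge3$ if $r\ge3$. If $r=2$, assume that $f$ is not a product of linear forms and that $\deg\rad f\ge4$. Then $\dim Z\le2B(d)+2B(d-1)$.
\end{prop}

\begin{proof}
Near $(f,g)$ the variety $Z$ is smooth, and $c_f$, $\sigma'_f$, $\rad f$ and their analogues for $g$ can be chosen to vary holomorphically. A dot will denote the derivative along a tangent vector to $Z$. Choose general coordinates $(x_0,y_1,\ldots,y_r)$. It suffices to show that no nonzero tangent vector is divisible by $x_0^2$. Suppose on the contrary that
$$(\dot f,\dot g)=x_0^m\big(a(y),b(y)\big)+O(x_0^{m+1}),\qquad m\ge2,\quad(a,b)\ne(0,0).$$
The forms $a,b$ have degree $d-m\le e$. Let $f_0,g_0$ be the restrictions of $f,g$ to $x_0=0$. On this hyperplane
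$$\Hess(f_0)=c_f\eta_f,\qquad\Hess(g_0)=c_g\eta_g,$$
where $\eta_f$ and $\eta_g$ are the restrictions of $\sigma'_f(dx_0)$ and $\sigma'_g(dx_0)$. The hyperplane is general, so by Proposition \ref{prop:hor} the forms $\eta_f,\eta_g$ are prime to each other and to the restriction of $c_fc_gfg$.

The derivative of $A_f$ is $m(m-1)x_0^{m-2}a$ in the entry $(0,0)$, plus terms divisible by $x_0^{m-1}$. Differentiating $\Hess(f)=\Hess(g)$, we get
$$a\,c_f\eta_f=b\,c_g\eta_g .$$
Hence $a$ and $b$ are both nonzero, $\eta_g$ divides $a$, and $\eta_f$ divides $b$.

Next we show that, on the hyperplane,
\begin{equation}\label{eq:vert}
c_f\ \text{ divides }\ a^{r-1}f_0 .
\end{equation}
Let $\lambda$ be a combination of $dy_1,\ldots,dy_r$, with coefficients in $\CC[y]$, such that $\lambda(y)=0$, and let $\mu=y_idx_0-x_0dy_i$. Since $\dot\sigma_f=\dot c_f\sigma'_f+c_f\dot\sigma'_f$ on $\mathbb F_{r-1}$, the form $c_f$ divides
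\begin{equation}\label{eq:wedge}
\dot\sigma_f(\lambda)\sigma'_f(\mu)-\dot\sigma_f(\mu)\sigma'_f(\lambda).
\end{equation}
Viewing $-\sigma_f$ as a bordered determinant, we see that
$$\dot\sigma_f(\lambda)=m(m-1)x_0^{m-2}a\,\sigma_{f_0}(\lambda)+O(x_0^{m-1}),\qquad\dot\sigma_f(\mu)=O(x_0^{m-1}).$$
Looking at the coefficient of $x_0^{m-2}$ in \eqref{eq:wedge}, we find that on the hyperplane $c_f$ divides $a\,\sigma_{f_0}(\lambda)y_i^2\eta_f$ for every $i$. So it divides $a\,\sigma_{f_0}(\lambda)$.

Let $\nu$ be the order along a prime factor of $c_f$ in $\CC[y]$, so that $\nu(\Hess(f_0))=\nu(c_f)$. The quadratic form $\sigma_{f_0}$ on the bundle $\{\lambda(y)=0\}$, of rank $r-1$, has discriminant
$$y^T\adj(\adj A_{f_0})\,y=d(d-1)f_0\Hess(f_0)^{r-2}.$$
Therefore $(r-1)(\nu(c_f)-\nu(a))\le\nu(f_0)+(r-2)\nu(c_f)$, which is \eqref{eq:vert}.

Let $r\ge3$. In \eqref{eq:vert} we may replace $a$ by $a/\eta_g$. Taking degrees, we obtain $re-\delta_f\le(r-1)(e-\delta_g)+e+2$, that is
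$$(r-1)\delta_g\le\delta_f+2 .$$
By symmetry $(r-1)\delta_f\le\delta_g+2$. This forces $\delta_f\le2$, a contradiction.

Let $r=2$, and set $f^\flat=f/\rad f$. At a root of $f_0$ of multiplicity $j$, the form $\Hess(f_0)$, and hence $c_f$, has multiplicity $2j-2$. Moreover $f^\flat$ divides $\dot f$, so $a$ has multiplicity at least $j-1$ there. Together with \eqref{eq:vert}, this shows that $\eta_gc_f/f^\flat$ divides $a$. Thus
$$\delta_g+2e-\delta_f-\deg f^\flat\le e .$$
Adding the symmetric inequality gives $\deg f^\flat+\deg g^\flat\ge2e$. This means $\deg\rad f+\deg\rad g\le4$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
The lower bound is \eqref{eq:lower}. We have $\dim S_d=\frac{d+r}{r}B(d)$ and $B(d-1)=\frac{d}{d+r-1}B(d)$, so the upper bound is trivial for $d\le2r$. Assume $d>2r$.

The components of $\cZ$ are cones, so those covered by Proposition \ref{prop:jet} contribute sets of dimension at most $2B(d)+2B(d-1)-1$ to $N_{d,r}$. Consider the other ones. For $r=2$, the products of lines depend on $2d$ parameters, and the curves with $\deg\rad f\le3$ on at most $9$. For $r\ge3$ and $\delta_f\le2$, the class of $\sigma'_f$ depends on fewer than $\binom{r+2}2^2$ parameters. By Lemma \ref{lem:conf} it determines $[f]$ up to $r+1$ parameters. The total is at most
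$$\binom{r+2}2^2+r<4\binom{3r-1}{r-1}=4B(2r)\le2B(d)+2B(d-1).$$

Finally, let $f$ be general in a component of the locus $\Hess=0$. Take a nonzero polynomial vector $\kappa$ with $A_f\kappa=0$. The rank of $A_f$ over $\CC(x)$ is maximal on the component, so every tangent vector satisfies $\kappa^TA_{\dot f}\,\kappa=0$. As $A_fx\ne0$, the vector $\kappa$ is not proportional to $x$. So in general coordinates its entry $\kappa_0$ is not divisible by $x_0$. If $\dot f=x_0^ma(y)+O(x_0^{m+1})$ with $m\ge2$, the coefficient of $x_0^{m-2}$ in $\kappa^TA_{\dot f}\,\kappa$ gives $a=0$. Hence the component has dimension at most $B(d)+B(d-1)$.
\end{proof}

\section{Smooth forms along a subspace of codimension two}\label{sec:codim2}

From now on $r\ge3$, $d\ge4$, and $(f,g)\in\cZ$ is a pair of smooth forms. All that we prove for $f$ holds for $g$ as well.

The map $\nabla f\colon V\to V^\vee$ is finite, so it is generically an immersion on every subvariety. Hence:
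\begin{equation}\label{eq:trans}
\ker A_f(p)\cap T_pD=0\quad\text{for $p$ general in an irreducible $D\subset V$.}
\end{equation}
In particular the locus where $A_f$ has corank at least $j$ has codimension at least $j$.

Let $\Pi\subset\PP^r$ be a general subspace of codimension two. Choose coordinates $(s,t,y)$, $y=(y_1,\ldots,y_{r-1})$, with $\Pi=\{s=t=0\}$. Let $R=\CC[y]$, with field of fractions $K$, and put
$$h=\Hess(f)|_\Pi=\Hess(g)|_\Pi,\qquad\tau_f=\Hess(f|_\Pi).$$
We now write $\sigma_f(\ell)$, for $\ell\in\langle s,t\rangle$, for the restriction to $\Pi$ of the form defined above. This is a binary quadratic form in $\ell$. Its matrix has entries $\sigma^f_{ss},\sigma^f_{st},\sigma^f_{tt}\in R_{re}$, while $\deg\tau_f=(r-1)e$. Jacobi's formula for the minors of the adjugate reads
\begin{equation}\label{eq:jacobi}
\sigma^f_{ss}\sigma^f_{tt}-(\sigma^f_{st})^2=h\tau_f .
\end{equation}

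\begin{lemma}\label{lem:tau}
The divisor $T_{r-2}(f)$ is reduced and irreducible. The form $\tau_f$ is squarefree and prime to $h\tau_g$, and the quadratic form $\sigma_f$ is anisotropic over $K$.
\end{lemma}

\begin{proof}
At a general point $p$ of any hypersurface, $A_f(p)$ has rank at least $r$ and $A_f(p)p\ne0$. So $A_f(p)$ is nondegenerate on a general subspace of $V$ of dimension $r-1\ge2$ through $p$. Thus $T_{r-2}(f)$ has no vertical component, and the same goes for $g$. The assertions on $T_{r-2}(f)$ and $\tau_f$ now follow from Proposition \ref{prop:hor}. The last one follows from \eqref{eq:jacobi}, because $-h\tau_f$ is not a square.
\end{proof}

\begin{prop}\label{prop:half}
For every nonzero $\ell\in\langle s,t\rangle$ one has
$$\deg\gcd(\tau_f,\sigma_f(\ell))\le\tfrac12(r-1)e .$$
\end{prop}

\begin{proof}
Suppose that this fails for general $\Pi$. At a general point of $T_{r-2}(f)$ the binary form $\sigma_f$ has rank one. So each prime factor of $\tau_f$ divides $\sigma_f(\ell)$ for at most one $[\ell]$. The offending $[\ell]$ is therefore unique, and it depends rationally on $\Pi$. Since $T_{r-2}(f)$ is reduced and irreducible, it follows that $\tau_f$ divides $\sigma_f(\ell)$.

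Take $\ell=s$. On $\Pi$ set $A_0=A_{f|_\Pi}$ and $w=\nabla_yf_t$, so that
$$\sigma^f_{ss}=f_{tt}\tau_f-w^T\adj(A_0)w .$$
Modulo each prime factor of $\tau_f$ the symmetric matrix $\adj(A_0)$ has rank at most one. Hence $\adj(A_0)w=\tau_fz$ for a polynomial vector $z$, which is constant for degree reasons. Then $w=A_0z$, and $f_t=z\cdot\nabla_yf$ on $\Pi$. So the span $\cJ$ of the partial derivatives of $f$ contains a nonzero form $P_\Pi$ vanishing on $\Pi$.

Choose $P_\Pi$ holomorphically in $\Pi=\{s=l_1(y),\,t=l_2(y)\}$, and let $m\ge1$ be its generic order along $\Pi$. Its derivatives with respect to the coefficients of $l_1,l_2$ lie in $\cJ$. Differentiating with respect to the coefficient of $y_i$ in $l_1$, or in $l_2$, applies $-y_i\partial_s$, or $-y_i\partial_t$, to the initial form along $\Pi$. After $m$ steps we find a nonzero $q\in R_e$ with $qR_1\subset\cJ|_\Pi$.

Now $\dim qR_1=r-1$ and $\dim\cJ|_\Pi\le r$, so the polar map of $f$ contracts the scheme $\{q=0\}\subset\Pi$ to a point. The polar map is finite, hence $r=3$. Then a general line contains a scheme of length two lying in a fibre. But such schemes depend on at most $3$ parameters if they are reduced, and on at most $2$ otherwise, by \eqref{eq:trans}. The lines of $\PP^3$ depend on $4$ parameters, a contradiction.
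\end{proof}

We also need to control the common factors of $\sigma_f(\ell)$ and $h$. Let $D$ be an irreducible component of the Hessian hypersurface, with its reduced structure. Generically along $D$ the matrix $A_f$ has corank one. Choose a column $v$ of $\adj(A_f)$ whose diagonal entry $\kappa$ does not vanish on $D$. Then $v(p)$ spans $\ker A_f(p)$ for general $p\in D$, and
\begin{equation}\label{eq:rankone}
\kappa\,\adj(A_f)\equiv vv^T\pmod{\Hess(f)}.
\end{equation}
By \eqref{eq:trans} the line $L_p=\langle p,v(p)\rangle$ is transversal to $D$, so these lines form a family of dimension $r-1$. Also $D\ne\{f=0\}$, because $\nabla f\cdot v=0$ on $D$.

We say that $D$ is \emph{central} if the lines $L_p$ pass through a fixed point $\xi$, which we call a \emph{centre} of $f$. There are at most $(r+1)e$ centres. For each of them put
$$\theta_\xi(f)=f\bar A_f\,\xi,$$
a nonzero vector of forms of degree $2d-2$, and let $E_\xi$ be the greatest common divisor of its entries. It is prime to $f$, as $f$ is irreducible and does not divide $\partial_\xi f\,\nabla f$.

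\begin{prop}\label{prop:centre}
Let $\ell\in\langle s,t\rangle$ be nonzero. Let $\pi$ be a common prime factor of $h$ and $\sigma_f(\ell)$, and let $\nu$ be the order along $\pi$. With at most one exception for $\pi$, there is a centre $\xi$ such that
$$\ell(\xi)=0\quad\text{and}\quad\nu(\sigma_f(\ell))=\nu(E_\xi|_\Pi).$$
An exceptional $\pi$ has degree one and satisfies $\min\{\nu(h),\nu(\sigma_f(\ell))\}\le2$.
\end{prop}

\begin{proof}
The factor $\pi$ defines a component of $D\cap\Pi$ for some $D$ as above. By \eqref{eq:rankone}, $\ell(v)$ vanishes on it.

Suppose that $D$ is central, with centre $\xi$. Then $\ell(\xi)=0$, and $\xi\notin\Pi$ because $\Pi$ is general. Along $D$ the vector $\bar A_f\xi=d\,u^{d-1}\nabla(\partial_\xi u)$ vanishes, say to order $j\ge1$, which is the multiplicity of $D$ in $E_\xi$. So $\partial_\xi u$ is a constant plus a function of order exactly $j+1$. Since $\xi$ is transversal to $D$, the function $\xi^T\bar A_f\xi$ has order exactly $j$. The hyperplane $\ell=0$ is $\Pi+\CC\xi$, and $\bar A_f(p)$ is nondegenerate on $\Pi/\CC p$ at a general point of $\pi=0$, by Lemma \ref{lem:tau}. Expanding the determinant in \eqref{eq:schur}, we get $\nu(\sigma_f(\ell))=j$, as required.

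Suppose that $D$ is not central. We claim that $p,v,w,\partial_wv$ are linearly independent for general $p\in D$ and general $w\in T_pD$. Otherwise every vector is an eigenvector of the endomorphism $w\mapsto\partial_wv$ of $T_pD/\CC p\cong V/L_p$, which is then a scalar $\gamma(p)$. The derivatives of $\xi(p)=v(p)-\gamma(p)p$ along $D$ lie in $L_p$. So either $[\xi(p)]$ is constant, or it describes a curve with the $L_p$ as tangent lines. The first case is excluded by assumption and the second by $r-1\ge2$. This proves the claim.

Let $r\ge4$. As $\Pi$ is general, at a general point of $\pi=0$ there is a vector $w$ tangent to $D\cap\Pi$ such that $v$ and $\partial_wv$ are independent modulo $\Pi$. But $\ell$ vanishes on both, so this case does not occur.

Let $r=3$, so that $\pi$ defines a point $p$ of the line $\Pi=\langle p,w\rangle$. The claim holds a fortiori for general $w\in V$, so $\ell(v)|_\Pi$ has a simple zero at $p$. Then \eqref{eq:rankone} gives $\min\{\nu(h),\nu(\sigma_f(\ell))\}\le2$.

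It remains to exclude two such points $p\in D$ and $p'\in D'$, where possibly $D=D'$. The pair $(p,p')$ would be general in $D\times D'$, and $L_p,L_{p'}$ would lie in the plane $\ell=0$. Hence all lines of the first family would meet all lines of the second. The two families are surfaces in the Klein quadric with orthogonal spans in $\PP^5$, so they would be planes. Thus the lines $L_p$ would be concurrent or coplanar. They are not concurrent, because $D$ is not central. They are not coplanar, because they cover $D$ and are transversal to it.
\end{proof}

\section{The limit equation}\label{sec:limit}

Fix $r\ge3$; the constants implied by $O$ depend only on $r$. Let $Z$ be an irreducible component of $\cZ$ whose general point $(f,g)$ is a pair of smooth forms, and let $\Pi$ be general with respect to $(f,g)$. We regard forms as polynomials in $s,t$ with coefficients in $R$, and we set
$$H(\phi)=\phi_{ss}\phi_{tt}-\phi_{st}^2,\qquad\Delta_f\phi=\sigma^f_{ss}\phi_{ss}+2\sigma^f_{st}\phi_{st}+\sigma^f_{tt}\phi_{tt}.$$
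For $\xi\in V$, let $\bar\xi$ be its component in the $(s,t)$-plane. Let $\cC$ be the variety of pairs $(\phi,\psi)$ of forms of degree $d$ in the ideal $(s,t)^4$ such that
\begin{equation}\label{eq:limit}
\Delta_f\phi+\tau_fH(\phi)=\Delta_g\psi+\tau_gH(\psi),
\end{equation}
and such that
\begin{equation}\label{eq:div}
\text{$E_\xi|_\Pi$ divides $\partial_{\bar\xi}\phi$ for each centre $\xi$ of $f$, and likewise for $\psi$ and $g$.}
\end{equation}
The variety $\cC$ is invariant under the action $\epsilon\cdot\phi=\epsilon^{-2}\phi(\epsilon s,\epsilon t,y)$ of $\CC^*$, whose weights are positive. Its definition is covariant under linear changes of $s,t$.

\begin{prop}\label{prop:cone}
One has $\dim Z\le\dim\cC+O(d^{r-2})$.
\end{prop}

\begin{proof}
Let $Z'$ be the set of $(\phi,\psi)$ with entries in $(s,t)^4$ such that $(f+\phi,g+\psi)\in Z$ and the following holds: for each centre $\xi$ of $f$ the entries of $\theta_\xi(f+\phi)$ have a common factor of degree $\deg E_\xi$, and likewise for $g+\psi$. To pass from $Z$ to $Z'$ we have fixed the $3$-jets of the two forms along $\Pi$, which depend on $O(d^{r-2})$ parameters, and the positions of $O(d)$ centres. As $(f,g)$ is general, the theorem on the dimension of the fibres gives $\dim Z'\ge\dim Z-O(d^{r-2})$.

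The limit of $\epsilon\cdot Z'$ for $\epsilon\to0$ contains the origin and has dimension $\dim Z'$. We show that it lies in $\cC$. Let $(\phi,\psi)=\lim\epsilon_n\cdot(\phi_n,\psi_n)$, with $(\phi_n,\psi_n)\in Z'$ and $\epsilon_n\to0$. Evaluate at $(\epsilon_ns,\epsilon_nt,y)$. Then $f+\phi_n$ and its gradient tend to $f|_\Pi$ and $\nabla f|_\Pi$, while its Hessian matrix tends to
$$A_f|_\Pi+\begin{pmatrix}\phi_{ss}&\phi_{st}&0\\ \phi_{st}&\phi_{tt}&0\\0&0&0\end{pmatrix}.$$
The determinant of this matrix is $h+\Delta_f\phi+\tau_fH(\phi)$, whence \eqref{eq:limit}.

In the same way $\theta_\xi(f+\phi_n)$ tends to
$$\theta_\xi(f)|_\Pi+f|_\Pi\cdot\big(\partial_s\partial_{\bar\xi}\phi,\ \partial_t\partial_{\bar\xi}\phi,\ 0,\ldots,0\big)^T.$$
The entries of this vector have a common factor of degree $\deg E_\xi$, since this is a closed condition. The last $r-1$ entries lie in $R$ and are not all zero, as $\Pi$ is general. So the factor lies in $R$. Setting $s=t=0$, we see that it divides the entries of $\theta_\xi(f)|_\Pi$, whose greatest common divisor is $E_\xi|_\Pi$. Hence the factor is $E_\xi|_\Pi$. It is prime to $f|_\Pi$, and \eqref{eq:div} follows.
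\end{proof}

The coefficients of $H(\phi)$ and $H(\psi)$ have degree less than $2e\le(r-1)e$ in $y$, and $\tau_f,\tau_g$ are coprime of degree $(r-1)e$. So \eqref{eq:limit} has the following consequence:
\begin{equation}\label{eq:principle}
\parbox{0.8\textwidth}{a monomial $s^it^j$ that occurs neither in $\Delta_f\phi$ nor in $\Delta_g\psi$ occurs neither in $H(\phi)$ nor in $H(\psi)$.}
\end{equation}

We will give $s$ and $t$ the weights $1$ and $\omega>0$. If $P\in K[s,t]$ has weight at most $M$, and $P^*$ is its part of weight $M$, then $H(P)$ has weight at most $2M-2-2\omega$, and its part of that weight is $H(P^*)$.

\begin{lemma}\label{lem:weights}
Let $P\in(s,t)^4\subset K[s,t]$, and let $P^*\ne0$ be its part of highest weight.

{\rm(i)} Suppose that $P^*$ contains $t^J$ and other monomials, and let $s^it^j$ be the one with the least $i>0$. If $i\ge2$, then $H(P^*)$ contains $s^{i-2}t^{J+j-2}$.

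{\rm(ii)} If $\omega>1$ and $H(P^*)=0$, then $P^*$ is a multiple of a power of $s$ or of a power of $t$ by an element of $K$.
\end{lemma}

\begin{proof}
In (i), only the pair $t^J$, $s^it^j$ contributes to the given monomial, with the factor $J(J-1)i(i-1)$. For (ii), note that $H(s^it^j)=-ij(i+j-1)s^{2i-2}t^{2j-2}$. So the two extreme monomials of $P^*$ are pure powers. If they are distinct, one of them is $t^J$ and the next monomial has $i=\omega(J-j)>1$. This contradicts (i).
\end{proof}

For nonzero $(\phi,\psi)\in\cC$, let $\phi_i,\psi_i$ be the parts of degree $i$ in $s,t$, and let $M\ge4$ be the largest $i$ with $(\phi_i,\psi_i)\ne(0,0)$. By \eqref{eq:principle}, $H(\phi)$ and $H(\psi)$ have degree at most $M-2$ in $s,t$. In particular $H(\phi_M)=H(\psi_M)=0$. So each of $\phi_M,\psi_M$ which is nonzero has the form $cX^M$, with $c\in R$ and $X=\alpha s+\beta t$, where $\alpha,\beta\in R$ are coprime forms of the same degree. We say that $(\phi,\psi)$ is \emph{straight} if this degree is zero for each nonzero one of $\phi_M,\psi_M$.

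The next lemma is a version of Dillen's theorem on polynomials in two variables with constant Hessian \cite{Di,dB}.

\begin{lemma}\label{lem:finite}
The projections $(\phi,\psi)\mapsto\phi$ and $(\phi,\psi)\mapsto\psi$ are finite on $\cC$.
\end{lemma}

\begin{proof}
The weights of the action of $\CC^*$ are positive, so by symmetry it suffices to show that $\Delta_f\phi+\tau_fH(\phi)=0$ implies $\phi=0$. If $\phi\neq0$, after a linear change of $s,t$ over $K$ we have $\phi_M=cs^M\ne0$.

Suppose that $\phi$ has a monomial divisible by $t^2$. Let $\omega$ be the minimum of $(M-i)/j$ over its monomials $s^it^j$ with $j\ge1$. Then $1<\omega<M/2$. The weight of $\Delta_f\phi$ is at most $M-2<2M-2-2\omega$, so $H(\phi^*)=0$. This contradicts Lemma \ref{lem:weights}, (ii).

Thus $\phi=a(s)+tb(s)$. The equation gives first $\sigma^f_{ss}b''=0$ and then $\sigma^f_{ss}a''=0$. Since $\sigma_f$ is anisotropic, $\phi=0$.
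\end{proof}

\begin{prop}\label{prop:bent}
The pairs in $\cC$ that are not straight form a set of dimension at most $B(d)+O(d^{r-2})$.
\end{prop}

\begin{proof}
By symmetry, assume that $\phi_M=cX^M\ne0$, with $\alpha,\beta$ of degree $k\ge1$. By Lemma \ref{lem:finite} it is enough to count the $\phi$. The choice of $X$ depends on $O(d^{r-2})$ parameters. For $4\le i<M$, the part of degree $M+i-4>M-2$ of $H(\phi)$ vanishes. This determines
$$cX^{M-2}(\beta\partial_s-\alpha\partial_t)^2\phi_i$$
in terms of $\phi_{i+1},\ldots,\phi_{M-1}$. So $\phi_i$ is determined up to the product of $X^{i-1}$ and a linear form in $s,t$. By Gauss's lemma the two coefficients of this linear form lie in $R$, and their degree is $d-i-(i-1)k\le d-2i+1$. Also $\deg c\le d-2M+1$. Given $X$, the number of parameters is therefore at most
$$2\sum_{i\ge4}\dim R_{d-2i+1}\le\sum_{j\le d}\dim R_j=B(d).\qedhere$$
\end{proof}

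\begin{prop}\label{prop:straight}
Let $(\phi,\psi)\in\cC$ be straight. After a linear change of $s,t$ over $\CC$,
\begin{equation}\label{eq:shape}
\phi=a+tb,\qquad\psi=\tilde a+t\tilde b,\qquad a,b,\tilde a,\tilde b\in R[s].
\end{equation}
\end{prop}

\begin{proof}
By symmetry we may assume that $\phi_M=cs^M\ne0$. Suppose that \eqref{eq:shape} fails. We first find $\omega\ge1$ such that $\phi$ and $\psi$ have weight at most $M$, with parts of weight $M$
\begin{equation}\label{eq:two}
\phi^*=cs^M,\qquad\psi^*=c't^J\ne0,\qquad\omega J=M,\quad J\ge4 .
\end{equation}
If $\psi_M$ is not divisible by $s^M$, choose $t$ so that $\psi_M=c't^M$, and take $\omega=1$. Otherwise let $\omega$ be the minimum of $(M-i)/j$ over the monomials $s^it^j$ of $\phi$ and $\psi$ with $j\ge1$. One of these has $j\ge2$, so $1<\omega<M/2$. In both cases \eqref{eq:principle} shows that
\begin{equation}\label{eq:wt}
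H(\phi)\text{ and }H(\psi)\text{ have weight at most }M-2 .
\end{equation}
In the second case this gives $H(\phi^*)=H(\psi^*)=0$, and \eqref{eq:two} follows from Lemma \ref{lem:weights}, (ii).

We claim that $s^{M-2}$ does not occur in $H(\psi)$. In proving this we may assume that $st^{J-1}$ does not occur in $\psi$. This is clear if $\omega=1$. If $\omega>1$, we remove that monomial by a substitution $t\mapsto t+\lambda s$, $\lambda\in K$. The substitution commutes with $H$ and does not alter parts of highest weight. So it preserves $\psi^*$, the bound \eqref{eq:wt}, and the coefficient of $s^{M-2}$ in $H(\psi)$.

If $\psi$ does not involve $s$, the claim is obvious. Otherwise let $\omega'>0$ be the maximum of $i/(J-j)$ over the monomials $s^it^j\ne t^J$ of $\psi$; all of them have $j<J$. Among the monomials attaining it, let $s^it^j$ be the one with the least $i$.

If $i=1$, then $j\le J-2$, so $\omega'J\le J/2\le M/2$. If $i\ge2$, Lemma \ref{lem:weights}, (i), applied with the weights $1,\omega'$, shows that $H(\psi)$ contains $s^{i-2}t^{J+j-2}$. By \eqref{eq:wt} we get $i\le(2-j)\omega$. Hence $j\le1$ and
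$$\omega'J\le\frac{(2-j)\omega J}{J-j}\le2\omega=\frac{2M}{J}\le\frac M2 .$$
In either case, for the weights $1,\omega'$, the weight of $H(\psi)$ is at most $2\omega'J-2-2\omega'<M-2$. The claim follows.

By \eqref{eq:two}, $s^{M-2}$ does not occur in $\Delta_g\psi$ either. Its coefficient in \eqref{eq:limit} therefore shows that $\tau_f$ divides $c\,\sigma^f_{ss}$. Since $\deg c=d-M<e$, we obtain
$$\deg\gcd(\tau_f,\sigma^f_{ss})>(r-2)e\ge\tfrac12(r-1)e,$$
contrary to Proposition \ref{prop:half}.
\end{proof}

\begin{prop}\label{prop:count}
The straight pairs in $\cC$ form a set of dimension at most $B(d)+O(d^{r-2})$.
\end{prop}

\begin{proof}
The linear form $s$ in \eqref{eq:shape} depends on one parameter, so we may fix it. By anisotropy $\sigma^f_{ss}$ and $\sigma^g_{ss}$ are nonzero. Write
$$\sigma^f_{ss}=CP,\qquad\sigma^g_{ss}=CQ,$$
with $P,Q\in R$ coprime of degree $m$, so that $\deg C=re-m$. The coefficient of $t$ in \eqref{eq:limit} gives $Pb''=Q\tilde b''$, where primes denote derivatives in $s$. Hence
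$$b=Q\chi,\qquad\tilde b=P\chi,$$
where $\chi\in s^3R[s]$ is a form of degree $d-1-m$. The remaining part of \eqref{eq:limit} is
\begin{equation}\label{eq:rest}
C(Pa''-Q\tilde a'')=\chi'(U\chi'-2W),
\end{equation}
where
$$U=\tau_fQ^2-\tau_gP^2,\qquad W=\sigma^f_{st}Q-\sigma^g_{st}P .$$
By Lemma \ref{lem:tau}, $U$ is a nonzero form, of degree $(r-1)e+2m$. Given $\chi$, equation \eqref{eq:rest} determines $(a,\tilde a)$ up to $(Q,P)$ times a form of degree $d-m$ in $s,y$. This accounts for at most $B(d-m)$ parameters. If $m>d$ there are no nonzero solutions, so assume $m\le d$.

We now find a fixed factor of $\chi$. Let $\pi$ be a prime factor of $C$, and extend the order $\nu$ along $\pi$ to $R[s]$ by taking the minimum over the coefficients. The constant term of $U\chi'-2W$ is $-2W$, so \eqref{eq:rest} and Gauss's lemma give $\nu(C)\le\nu(W\chi)$. By \eqref{eq:jacobi},
$$hU\equiv-W(\sigma^f_{st}Q+\sigma^g_{st}P)\pmod C .$$
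Therefore
\begin{equation}\label{eq:hU}
\nu(C)\le\nu(h)+\nu(U\chi).
\end{equation}
There are three cases, according to Proposition \ref{prop:centre} applied to $f$ and to $g$ with $\ell=s$.

(1) If $\pi$ does not divide $h$, then $\nu(C)\le\nu(U\chi)$ by \eqref{eq:hU}.

(2) Suppose that $\pi$ divides $h$ and is exceptional neither for $f$ nor for $g$. The centre $\xi$ of $f$ given by the proposition has $s(\xi)=0$ and $\xi\notin\Pi$. So $\partial_{\bar\xi}\phi$ is a nonzero constant times $b$, and \eqref{eq:div} gives $\nu(b)\ge\nu(\sigma^f_{ss})\ge\nu(C)$. Likewise $\nu(\tilde b)\ge\nu(C)$. As $P,Q$ are coprime, $\nu(C)\le\nu(\chi)$.

(3) There are at most two other primes $\pi$. They have degree one and satisfy $\min\{\nu(h),\nu(C)\}\le2$, so $\nu(C)\le2+\nu(U\chi)$ by \eqref{eq:hU}.

Thus $C$ divides $FU\chi$ for a fixed form $F$ of degree at most $4$. So $\chi$ is divisible by the fixed form $C/\gcd(C,FU)$, of degree at least $e-3m-4$. The quotient has degree at most $2m+5$, and also at most $d-m$. The total number of parameters is at most
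$$B(d-m)+B\big(\min\{d-m,2m+5\}\big).$$
With $x=m/d\in[0,1]$, this equals
$$\big((1-x)^{r-1}+\min\{1-x,2x\}^{r-1}\big)B(d)+O(d^{r-2}).$$
Since $r\ge3$, the coefficient of $B(d)$ is at most $(1-x)^2+4x^2\le1$ for $x\le1/3$, and at most $2(2/3)^2<1$ for $x\ge1/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Every point of $N^{\rm sm}_{d,r}$ comes from a component $Z$ of $\cZ$ whose general point is a pair of smooth forms. By Propositions \ref{prop:cone}, \ref{prop:bent} and \ref{prop:count}, $\dim Z\le B(d)+O(d^{r-2})$. The opposite inequality is \eqref{eq:lower}.
\end{proof}

\begin{rem}
The proof of Theorem \ref{thm:smooth} breaks down for $r=2$, because $\Pi$ is then a point and \eqref{eq:principle} has no analogue. For singular forms, $T_{r-2}(f)$ may have vertical components, and Lemma \ref{lem:tau} may fail. In these two situations the exact leading term remains open.
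\end{rem}

\end{document}
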